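\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}

\begin{document}

\title{A short proof of the Dixmier-Moeglin equivalence\\ for Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abrams, Bell, and Rangaswamy proved that the primitive, the rational, and the locally closed prime ideals coincide in the Leavitt path algebra of a finite graph over any field $K$. We give a short proof that starts from the defining relations. We show that every prime quotient of such an algebra has a corner which either is simple with finite-dimensional center or is isomorphic to $K[x,x^{-1}]$. All three properties hold in the first case, and all three fail in the second. The argument uses neither the classification of the prime ideals nor any extension of the base field.

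\medskip
\noindent\textbf{Keywords:} Leavitt path algebras, Dixmier-Moeglin equivalence, corner rings, extended centroid, primitive ideals.

\noindent\textbf{Mathematics Subject Classification:} 16S88, 16D60, 16N60.
\end{abstract}

\section{Introduction}\label{Introduction}

The simple modules of a noncommutative algebra can seldom be listed, but their annihilators, the primitive ideals, can often be recognized among the prime ideals. The model result is due to Dixmier \cite{Dixmier} and Moeglin \cite{Moeglin}. For enveloping algebras of finite-dimensional complex Lie algebras, they showed that primitivity is detected both by a topological condition and by a condition on central elements.

Let $R$ be an algebra over a field $K$. A prime ideal $P$ of $R$ is \emph{locally closed} if it differs from the intersection of the prime ideals strictly containing it, where an empty intersection is taken to be $R$. It is \emph{rational} if the extended centroid of $R/P$ (see \S\ref{Mart}) is algebraic over $K$. This form of rationality requires no chain conditions; see Lorenz \cite{Lorenz}.

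\begin{defn}
The algebra $R$ satisfies the \emph{Dixmier-Moeglin equivalence} if its primitive ideals, its rational prime ideals, and its locally closed prime ideals form one and the same set.
\end{defn}

Many quantum algebras have this property, by work of Goodearl and Letzter \cite{GL}. Our subject is the following theorem of Abrams, Bell, and Rangaswamy \cite{ABR}.

\begin{thm}\label{main}
For every field $K$ and every finite directed graph $E$, the Leavitt path algebra $L_K(E)$ satisfies the Dixmier-Moeglin equivalence.
\end{thm}

The proof in \cite{ABR} rests on the classification of the prime ideals and the primitivity criterion of Aranda Pino, Pardo, and Siles Molina \cite{PPSM}, from which a stratification of the prime spectrum is derived. It also enlarges the base field twice: to an infinite field in order to construct an element of the extended centroid, and to an uncountable field in order to deduce rationality from a dimension count. Rangaswamy \cite{Ranga} later studied arbitrary graphs and added further equivalent conditions for finite ones. That work also uses the classification and the dimension count. Nguyen \cite{Nguyen} has recently described the locally closed primes of certain Kumjian-Pask algebras over commutative rings, using the uniqueness theorems and induced modules.

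We do not classify any ideals. Instead, we fix a prime quotient $A$ of $L_K(E)$ and examine a single corner $vAv$. For a suitable vertex $v$, either this corner is visibly a quotient of $K[x,x^{-1}]$, or one computation with two closed paths shows both that it is simple and that its center is $K$. All three properties of $A$ can then be read from the corner. No grading, uniqueness theorem, or basis of $L_K(E)$ is needed. Apart from the standard description of the extended centroid and first facts about the Jacobson radical, everything we use is proved below.

The individual devices have precedents. The corner at a cycle without exits, and the bimodule map $ava'\mapsto aca'$ attached to such a cycle $c$, both occur in \cite{ABR}. Our choice of $v$ reflects the fact that each vertex of a finite graph leads to a sink, a cycle without exits, or an extreme cycle (see \cite{CMMSS} and \cite[Lemma 3.7.10]{AAS}); Rangaswamy \cite{Ranga} applies this fact to primitive ideals. Multiplying an element by paths until only a vertex remains is the method behind the simplicity theorem of Abrams and Aranda Pino \cite{AA} and the Reduction Theorem \cite[Theorem 2.2.11]{AAS}. That unital simple Leavitt path algebras are central is due to Aranda Pino and Crow \cite{AC}. Finally, Bell, Wang, and Yee \cite{BWY} showed that the equivalence descends from a noetherian algebra to its corners. Our contribution is to work in a corner of the prime quotient from the outset, where these devices take only a few lines each and suffice for the whole theorem.

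The paper is arranged as follows. In \S\ref{LPA} we fix notation and record two identities for paths. In \S\ref{Mart} we compare a prime algebra and its extended centroid with a corner. In \S\ref{Corners} we construct the required corner, and in \S\ref{DM} we deduce Theorem \ref{main}.

\section{Leavitt path algebras}\label{LPA}

Throughout, $K$ is a field and $E$ is a finite directed graph, with vertex set $E^0$, edge set $E^1$, and source and range maps $s,r\colon E^1\to E^0$. Loops and multiple edges are permitted. A vertex which emits no edge is a \emph{sink}. A \emph{path} of length $n\geq 1$ is a word $\alpha=e_1\cdots e_n$ in the edges with $r(e_i)=s(e_{i+1})$ for $i<n$; it goes from $s(\alpha)=s(e_1)$ to $r(\alpha)=r(e_n)$. Vertices count as paths of length zero. A path from $v$ to $v$ is a \emph{closed path at} $v$, and it is \emph{nontrivial} if its length is positive.

\begin{defn}[\cite{AA}, \cite{AMP}]
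The \emph{Leavitt path algebra} $L_K(E)$ is the $K$-algebra with generators $v$ $(v\in E^0)$ and $e,e^*$ $(e\in E^1)$, subject to the relations
\[
vw=\delta_{v,w}v,\qquad s(e)\,e\,r(e)=e,\qquad r(e)\,e^*s(e)=e^*,\qquad e^*e'=\delta_{e,e'}\,r(e)
\]
for $v,w\in E^0$ and $e,e'\in E^1$, together with
\[
v=\sum_{s(e)=v}ee^*\qquad\text{whenever $v$ is not a sink.}
\]
\end{defn}

The sum of the vertices is an identity element. Put $v^*=v$ and $(e_1\cdots e_n)^*=e_n^*\cdots e_1^*$. Cancelling one edge at a time gives, for all paths $\alpha$ and $\beta$,
\begin{equation}\label{cancel}
\alpha^*\beta=
\begin{cases}
\gamma & \text{if $\beta=\alpha\gamma$ for a path $\gamma$,}\\
\gamma^* & \text{if $\alpha=\beta\gamma$ for a path $\gamma$,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Hence $L_K(E)$ is spanned by the monomials $\alpha\beta^*$ with $r(\alpha)=r(\beta)$, and $vL_K(E)v$ is spanned by those which also have $s(\alpha)=s(\beta)=v$. If no path from $v$ ends at a sink, then iterating the last defining relation gives, for each $n\geq0$,
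\begin{equation}\label{expand}
v=\sum_{\gamma}\gamma\gamma^*\qquad\text{(summed over the paths $\gamma$ of length $n$ from $v$).}
\end{equation}
These identities and spanning statements remain true in every quotient of $L_K(E)$.

\section{The extended centroid and corners}\label{Mart}

Let $A$ be a prime unital $K$-algebra. Its \emph{extended centroid} $C(A)$ is the center of its Martindale ring of quotients. We use only the following standard description (see \cite[\S2.3]{BMM} or \cite[\S3]{ABR}). The elements of $C(A)$ are the classes $[I,f]$, where $I$ is a nonzero ideal of $A$ and $f\colon I\to A$ is a homomorphism of $(A,A)$-bimodules. Two pairs have the same class when the maps agree wherever both are defined. The algebra operations are induced by linear combination and composition of maps.

We write $Z(\cdot)$ for the center and $J(\cdot)$ for the Jacobson radical. The next proposition is standard in substance; compare \cite[\S21]{Lam} for (ii) and (iii), and \cite[\S2]{AB} for (iv).

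\begin{prop}\label{transfer}
Let $A$ be a prime unital $K$-algebra, let $v\in A$ be a nonzero idempotent, and put $B=vAv$.
\begin{enumerate}
\item[\rm(i)] The algebra $B$ is prime. If it is simple, then $v$ lies in every nonzero ideal of $A$.
\item[\rm(ii)] If $A$ is primitive, then so is $B$.
\item[\rm(iii)] If $J(B)=0$, then $J(A)=0$.
\item[\rm(iv)] There is an embedding of $K$-algebras $Z(B)\to C(A)$, and it is onto if $B$ is simple.
\end{enumerate}
\end{prop}

\begin{proof}
Since $A$ is prime,
\begin{equation}\label{detect}
vAyAv\neq 0\qquad\text{for every nonzero $y\in A$.}
\end{equation}
In particular, each nonzero ideal of $A$ meets $B$ in a nonzero ideal of $B$.

(i) The first assertion holds because $bBb'=bAb'$ for $b,b'\in B$. The second follows from \eqref{detect}.

(ii) Let $V$ be a faithful simple right $A$-module. Then $Vv\neq0$, and $\xi B=\xi Av=Vv$ for each nonzero $\xi\in Vv$. Also $(Vv)b=Vb\neq 0$ for each nonzero $b\in B$. So $Vv$ is a faithful simple $B$-module.

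(iii) If $b\in J(A)\cap B$, then $v-b$ has the inverse $v(1-b)^{-1}v$ in $B$. Hence the ideal $J(A)\cap B$ lies in $J(B)=0$, and $J(A)=0$ by \eqref{detect}.

(iv) For $z\in Z(B)$ define
\[
f_z\colon AvA\to AvA,\qquad \sum_i a_iva_i'\mapsto\sum_i a_iza_i'.
\]
To see that $f_z$ is well defined, suppose that $\sum_i a_iva_i'=0$, and put $y=\sum_i a_iza_i'$. For all $p,q\in A$ we have
\[
vpyqv=\sum_i(vpa_iv)\,z\,(va_i'qv)=z\,vp\Bigl(\sum_i a_iva_i'\Bigr)qv=0,
\]
so $y=0$ by \eqref{detect}. A bimodule map on $AvA$ is determined by its value at $v$. Since $f_z(v)=z$ and $f_z(f_{z'}(v))=zz'$, the map $z\mapsto[AvA,f_z]$ is an embedding of $K$-algebras.

Now let $B$ be simple and let $[I,f]\in C(A)$. Then $v\in I$ by (i). The element $z=f(v)$ satisfies $z=vzv$, and $bz=f(b)=zb$ for all $b\in B$. Thus $z\in Z(B)$ and $[I,f]=[AvA,f_z]$.
\end{proof}

\section{Corners of prime quotients}\label{Corners}

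All of the work with the graph is contained in the following proposition. We use the same symbol for an element of $L_K(E)$ and for its image in a quotient.

\begin{prop}\label{corner}
Let $E$ be a finite graph and let $A$ be a prime quotient of $L_K(E)$. There is a vertex $v$, nonzero in $A$, for which $B=vAv$ satisfies one of the following:
\begin{enumerate}
\item[\rm(a)] $B$ is simple and $\dim_K Z(B)<\infty$;
\item[\rm(b)] $B\cong K[x,x^{-1}]$.
\end{enumerate}
\end{prop}

\begin{proof}
If either end of an edge $e$ vanishes in $A$, then so do $e$ and $e^*$. Delete the vertices that vanish in $A$, along with the edges incident to them. The remaining generators generate $A$ and satisfy the relations of the remaining graph, since only zero terms have been dropped. So we may assume that every vertex is nonzero in $A$.

For a vertex $u$, let $T(u)$ be the set of ranges of the paths from $u$, and let $T$ be a smallest one of these sets. If $w\in T$, then $T(w)\subseteq T$, and so $T(w)=T$. Hence every path starting in $T$ stays in $T$ and can be extended to a closed path. Choose $v\in T$ emitting as many edges as possible.

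If $v$ is a sink, then $B=Kv$ and (a) holds. Otherwise $T$ contains no sink, because a sink $w$ has $T(w)=\{w\}$. So \eqref{expand} is valid at each vertex of $T$. There are two cases.

\medskip
\emph{Case 1: $v$ emits exactly one edge.} Then so does every vertex of $T$, and from each of them there is exactly one path of each length. By \eqref{expand}, $\delta\delta^*=s(\delta)$ for every path $\delta$ starting in $T$. Also, the closed paths at $v$ are the powers of the shortest nontrivial one, $c$. Given a spanning monomial $\alpha\beta^*$ of $B$, choose a path $\delta$ from $r(\alpha)$ to $v$. Then
\[
\alpha\beta^*=(\alpha\delta)(\beta\delta)^*=c^i(c^*)^j
\]
for some $i,j\geq0$, where zeroth powers mean $v$. As $cc^*=c^*c=v$, the assignment $x\mapsto c$ makes $B$ a quotient of $K[x,x^{-1}]$. But $B$ is prime, so it is either $K[x,x^{-1}]$ itself or a finite field extension of $K$.

\medskip
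\emph{Case 2: $v$ emits at least two edges.} Extend two of them to closed paths $c$ and $d$ at $v$. Below, all closed paths are at $v$. For each such path $\sigma$, both $\sigma$ and $\sigma^*$ lie in $B$, and $\sigma^*\sigma=v$. Let $N$ be the span of the elements $\lambda$ and $\lambda^*$, where $\lambda$ runs over the nontrivial closed paths. We claim that
\begin{equation}\label{kill}
\text{for each $y\in N$ there is a closed path $\sigma$ with $\sigma^*y\sigma=0$.}
\end{equation}
Indeed, let $\lambda$ be a nontrivial closed path and let $\sigma\in\{c,d\}$. By \eqref{cancel}, the elements $\sigma^*\lambda\sigma$ and $\sigma^*\lambda^*\sigma$ both vanish unless $\lambda\sigma=\sigma\rho$ for a path $\rho$. In that event they equal $\rho$ and $\rho^*$, and $\rho$ is again a nontrivial closed path. Since $c$ and $d$ begin with different edges, this happens for at most one of the two choices of $\sigma$. So if $y$ is a linear combination of $m\geq1$ of the elements spanning $N$, then one of $c^*yc$ and $d^*yd$ is a linear combination of fewer than $m$. Induction on $m$ gives \eqref{kill}.

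Now let $0\neq b\in B$. Write $b$ as a linear combination of monomials $\alpha\beta^*$ with $s(\alpha)=s(\beta)=v$, and let $n$ be at least the length of each $\beta$. By \eqref{expand}, $b\gamma\neq0$ for some path $\gamma$ of length $n$ from $v$. By \eqref{cancel}, each $\alpha\beta^*\gamma$ is zero or a path from $v$ to $r(\gamma)$. Collecting terms, we write $b\gamma$ as a nonempty linear combination of distinct such paths, with nonzero coefficients. Multiply on the right by a path $\delta$ from $r(\gamma)$ to $v$. For the closed path $\nu=\gamma\delta$ we obtain
\[
b\nu=k_1\mu_1+\cdots+k_t\mu_t,
\]
where $t\geq1$, the $\mu_i$ are distinct closed paths, and the $k_i\in K$ are nonzero. By \eqref{cancel}, $\mu^*\mu'\in N$ whenever $\mu$ and $\mu'$ are distinct closed paths. Therefore
\[
\mu_1^*\,b\,\nu\in k_1v+N\qquad\text{and}\qquad \nu^*b\,\nu\in Kv+N,
\]
and \eqref{kill} provides closed paths $\sigma$ and $\tau$ such that
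\[
(\mu_1\sigma)^*\,b\,(\nu\sigma)=k_1v\qquad\text{and}\qquad(\nu\tau)^*\,b\,(\nu\tau)\in Kv.
\]
The first relation shows that $b$ generates $B$ as an ideal, so $B$ is simple. If $b$ is central in $B$, then the left side of the second relation equals $b$. So $Z(B)=Kv$, and (a) holds.
\end{proof}

\section{The Dixmier-Moeglin equivalence}\label{DM}

\noindent\textbf{Theorem \ref{main}.} \emph{For any field $K$, any finite directed graph $E$, and any prime ideal $P$ of $L_K(E)$, the following statements are equivalent:}
\begin{enumerate}
\item \emph{$P$ is primitive;}
\item \emph{$P$ is rational;}
\item \emph{$P$ is locally closed.}
\end{enumerate}

\begin{proof}
Put $A=L_K(E)/P$, and take $B=vAv$ as in Proposition \ref{corner}. Simple unital rings and $K[x,x^{-1}]$ have zero Jacobson radical, so $J(A)=0$ by Proposition \ref{transfer}(iii). If $A$ is not primitive, its zero ideal is therefore an intersection of nonzero primitive ideals, and these are prime. Thus (3) implies (1).

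Suppose that (a) holds. By Proposition \ref{transfer}(i), every nonzero ideal of $A$ contains $v$. This gives (3), and hence (1). By Proposition \ref{transfer}(iv), $C(A)\cong Z(B)$ is finite-dimensional over $K$, which gives (2).

Suppose that (b) holds. Then $B$ is commutative and is not a field, so it is not primitive. By Proposition \ref{transfer}(ii), (1) fails, and hence so does (3). By Proposition \ref{transfer}(iv), $C(A)$ contains a copy of $K[x,x^{-1}]$, so (2) fails as well.
\end{proof}

\begin{rem}
The proof also locates the primitive ideals. A prime ideal $P$ fails to be primitive exactly when we are in Case 1 of Proposition \ref{corner} and no nonzero polynomial in $c$ lies in $P$. When $P$ is primitive, every ideal strictly containing $P$ contains the vertex $v\notin P$. So $P$ is not an intersection of strictly larger ideals, which recovers one of the additional conditions in \cite{Ranga}.
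\end{rem}

We end with an example in which a sink, Case 1, and Case 2 all appear.

\begin{exam}
Let $E_n$ have two vertices $u$ and $w$, with $n\geq1$ loops at $u$ and one edge from $u$ to $w$. Let $P$ be a prime ideal of $L_K(E_n)$. If $w\notin P$, then we may take $v$ to be the sink $w$, and $P$ is primitive. If $w\in P$, then only $u$ and its loops survive in $A=L_K(E_n)/P$, and $B=A$. For $n\geq2$ we are in Case 2, so every prime ideal of $L_K(E_n)$ is primitive. For $n=1$ we are in Case 1. The only prime ideal that is not primitive is then the ideal generated by $w$, whose quotient is $K[x,x^{-1}]$.
\end{exam}

\end{document}
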